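\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\chop}{\mathord{{}^\frown}}
\newcommand{\Star}{^{\star}}
\newcommand{\Next}{\mathord{\bigcirc}}
\newcommand{\Bf}{\Box_{\mathrm f}}
\newcommand{\Df}{\Diamond_{\mathrm f}}
\newcommand{\imp}{\supset}
\newcommand{\True}{\mathit{true}}
\newcommand{\False}{\mathit{false}}
\newcommand{\Skip}{\mathit{skip}}
\newcommand{\More}{\mathit{more}}
\newcommand{\Empty}{\mathit{empty}}
\newcommand{\Finite}{\mathit{finite}}
\newcommand{\Inf}{\mathit{inf}}
\newcommand{\Fin}{\mathit{fin}\,}
\newcommand{\thmR}{\vdash_{\!R}}
\newcommand{\infers}{\quad\Rightarrow\quad}
\newcommand{\ax}[1]{\textbf{#1}}
\newcommand{\FGen}{\ax{$\Bf$FGen}}
\newcommand{\Gen}{\ax{$\Box$Gen}}
\newcommand{\Aux}{\ax{$\Bf$Aux}}
\newcommand{\reg}[1]{\langle #1\rangle}

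\title{A Short Completeness Proof for Propositional\\
Interval Temporal Logic with Infinite Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Propositional Interval Temporal Logic (PITL)} describes finite and
infinite state sequences by means of sequential composition, iteration and
negation. In 2012 Moszkowski gave an axiom system for it and proved a strong
form of completeness called right-completeness. His proof rests on an earlier
completeness theorem for finite time, a theorem of Thomas on omega-regular
languages and an encoding of several cooperating automata. We give a much
shorter proof of the same theorem, for the same axiom system, which needs none
of these. A model of a consistent formula is built directly as a path in a
finite graph. The only outside result used is Kleene's theorem on finite
words. The proof also shows that one of the axioms is redundant.
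\end{abstract}

\section{Introduction}

A computation can be viewed as a finite or infinite sequence of states, called
an interval. \emph{Interval Temporal Logic (ITL)}~\cite{Mos86} specifies
intervals with two characteristic operators. \emph{Chop} puts two formulas in
sequence and \emph{chop-star} repeats a formula, possibly forever. Both can be
nested freely with negation, and this is what makes axiomatic completeness
difficult even for the propositional logic PITL.

Moszkowski~\cite{Mos12} found the first complete axiom system for PITL with
infinite time, and we know of no other completeness proof for that system. He
eliminates infinite iteration by a theorem of Thomas~\cite{Tho79}. He then
translates what remains into a temporal logic with \emph{until}, using for each
chop a bank of automata which merge and restart. Along the way he appeals
repeatedly to completeness for finite time, the subject of a separate
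paper~\cite{Mos04}.

We prove the theorem of~\cite{Mos12} directly from the axioms, including its
restriction on where variables may occur in deductions. Following Kozen and
Parikh~\cite{KP81}, we form a finite graph whose nodes are consistent formulas
and look for a model among its paths. The obstacle is that the axiom system has
no induction axiom for chop, so it is not evident that a chop asserted at a node
is fulfilled along some path. Our main step overcomes this by applying
Moszkowski's rule for auxiliary variables \emph{to the graph itself}, regarded
as an automaton on finite words. Only one chop and one starting point have to be
considered at a time, so no automaton is ever restarted. Infinite iteration is
handled in the same construction, with the help of a pigeonhole argument which
goes back to McNaughton~\cite{McN66} and Choueka~\cite{Cho74} and which we give
in full.

The presentation is arranged as follows. Section~\ref{sec:pitl} recalls PITL
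and its axiom system. Section~\ref{sec:right} states the main theorem.
Section~\ref{sec:exp} expands formulas by one state and obtains completeness for
finite time. Section~\ref{sec:omega} deals with infinite iteration.
Section~\ref{sec:graph} introduces the graph and contains the main step, and
Section~\ref{sec:main} builds the model. Section~\ref{sec:obs} makes some
observations about the proof, Section~\ref{sec:existing} relates it to earlier
work and Section~\ref{sec:future} mentions two questions. Four elementary laws
of chop are deduced in Appendix~\ref{app:laws}.

\section{Propositional Interval Temporal Logic}
\label{sec:pitl}

The logic is that of~\cite{Mos12}. With $p$ ranging over an infinite supply of
propositional variables, its formulas are
\[
A ::= \True \mid p \mid \neg A \mid A\vee A \mid \Skip \mid A\chop A
      \mid A\Star .
\]
The last two constructs are \textbf{chop} and \textbf{chop-star}. A
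\textbf{state formula}, written $w$, has no $\Skip$, chop or chop-star. The
other boolean connectives ($\imp$ is implication) and the operators in
Table~\ref{tab:derived} are abbreviations. Unary operators bind most tightly,
followed by chop, then $\wedge$ and $\vee$, and then $\imp$ and $\equiv$.
\textbf{PTL} consists of the formulas built from $\True$, variables and $\Skip$
by boolean connectives, $\Next$ and $\Diamond$.

An \textbf{interval} $\sigma$ is a nonempty finite or $\omega$-sequence of
states $\sigma_0,\sigma_1,\ldots$, each assigning truth values to the variables.
For positions $i\le j$ of $\sigma$, we write $\sigma_{i:j}$ for
$\sigma_i\ldots\sigma_j$ and $\sigma_{i\uparrow}$ for the suffix starting at
$\sigma_i$. The boolean constructs have their usual meaning, and:
\begin{itemize}
\item $\sigma\models p$ iff $p$ is true in $\sigma_0$.
\item $\sigma\models\Skip$ iff $\sigma$ consists of two states.
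\item $\sigma\models A\chop B$ iff $\sigma_{0:i}\models A$ and
  $\sigma_{i\uparrow}\models B$ for some position $i$.
\item $\sigma\models A\Star$ iff there is a sequence of positions
  $0=n_0<n_1<\cdots$ such that every piece $\sigma_{n_k:n_{k+1}}$ satisfies $A$.
  The sequence must end at the last position if $\sigma$ is finite, and be
  infinite if $\sigma$ is infinite.
\end{itemize}
In particular, every one-state interval satisfies $A\Star$. A formula is
\textbf{valid} if every interval satisfies it and \textbf{satisfiable} if some
interval does.

\begin{table}[t]
\[
\begin{array}{r@{\;:=\;}l@{\qquad}r@{\;:=\;}l@{\qquad}r@{\;:=\;}l}
\Next A & \Skip\chop A & \More & \Next\True & \Df A & A\chop\True\\
\Diamond A & \True\chop A & \Empty & \neg\More & \Bf A & \neg\Df\neg A\\
\Box A & \neg\Diamond\neg A & \Finite & \Diamond\Empty
  & \Fin A & \Box(\Empty\imp A)\\
A^\omega & A\Star\wedge\Inf & \Inf & \neg\Finite & \multicolumn{2}{l}{}
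\end{array}
\]
\caption{Derived operators. $\Box$ ranges over suffixes and $\Bf$ over finite
prefixes.}
\label{tab:derived}
\end{table}

\subsection{The Axiom System}

Table~\ref{tab:axioms} gives Moszkowski's axiom system. It is \textbf{sound}:
every deducible formula is valid. Most cases are immediate from the semantics.
The antecedent of \ax{P10} lets us cut off, again and again, a piece with at
least two states which satisfies $B$. For \Aux, take any interval $\sigma$ and
reset $p$ so that it is true at position $i$ iff $\sigma_{0:i}\models B$. This
makes $\Bf((\Fin p)\equiv B)$ true and does not affect $A$. The system is
\textbf{complete} if, conversely, every valid formula is deducible.

\begin{table}[t]
\centering
\begin{tabular}{ll}
\multicolumn{2}{l}{\emph{Axioms:}}\\
\ax{VPTL} & All substitution instances of valid PTL formulas\\
\ax{P2} & $(A\chop B)\chop C\equiv A\chop(B\chop C)$\\
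\ax{P3} & $(A\vee A')\chop B\imp(A\chop B)\vee(A'\chop B)$\\
\ax{P4} & $A\chop(B\vee B')\imp(A\chop B)\vee(A\chop B')$\\
\ax{P5} & $\Empty\chop A\equiv A$\\
\ax{P6} & $\Finite\imp(A\chop\Empty\equiv A)$\\
\ax{P7} & $w\imp\Bf w$\\
\ax{P8} & $\Bf(A\imp A')\wedge\Box(B\imp B')\imp(A\chop B\imp A'\chop B')$\\
\ax{P9} & $A\Star\equiv\Empty\vee(A\wedge\More)\chop A\Star$\\
\ax{P10} & $A\wedge\Box\bigl(A\imp(B\wedge\More)\chop A\bigr)\imp B^\omega$\\[4pt]
\multicolumn{2}{l}{\emph{Inference rules:}}\\
\ax{MP} & $\vdash A\imp B,\ \vdash A\infers\vdash B$\\
\FGen & $\vdash\Finite\imp A\infers\vdash\Bf A$\\
\Gen & $\vdash A\infers\vdash\Box A$\\
\Aux & $\vdash\Bf\bigl((\Fin p)\equiv B\bigr)\imp A\infers\vdash A$,
  \quad if $p$ occurs in neither $A$ nor $B$
\end{tabular}
\caption{The axiom system of~\cite{Mos12}}
\label{tab:axioms}
\end{table}

\subsection{Summary of the Proof}

We construct a model of a given consistent formula from three ingredients.
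\begin{itemize}
\item Repeatedly expanding a formula by one state produces only finitely many
  formulas (Lemma~\ref{lem:finite-exp}). This keeps the graph finite.
\item Each chop-star $B\Star$ has a companion formula without infinite
  iteration which follows from $B\Star$ semantically and implies $B\Star$
  deducibly (Lemma~\ref{lem:companion}).
\item A chop which is consistent with a node is fulfilled along a finite path
  from that node (Lemma~\ref{lem:witness}).
\end{itemize}
Joining such finite paths together yields the model.

\section{Right-Theorems and Admissible Deductions}
\label{sec:right}

An occurrence of a subformula is a \textbf{right-instance} if it lies neither in
the left operand of a chop nor in the operand of a chop-star. The
\textbf{right-subformulas} of $A$ are those with a right-instance in $A$,
including $A$ itself. The \textbf{right-variables} of $A$ are those of its
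variables whose occurrences are all right-instances. For example, the
right-subformulas of $p\chop(q\vee r\Star)$ are the whole formula,
$q\vee r\Star$, $q$ and $r\Star$, and its only right-variable is $q$.

A formula $A$ is a \textbf{right-theorem} if it has a deduction in every line of
which the right-variables of $A$ occur only as right-instances. Here is the
main theorem of~\cite{Mos12}. It includes ordinary completeness.

\begin{theorem}[Right-Completeness]
\label{thm:main}
Every valid PITL formula is a right-theorem.
\end{theorem}

One convention takes care of the restriction on variables. Fix a finite set $R$
of variables. A formula is \textbf{admissible} if the variables of $R$ occur in
it only as right-instances, and \textbf{plain} if they do not occur in it at
all. We write $\thmR A$ if $A$ has a deduction consisting of admissible
formulas. An admissible $A$ is \textbf{consistent} if $\thmR\neg A$ fails. We
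shall show that every consistent admissible formula is satisfiable.

\emph{In all the deductions below, whatever is placed on the left of a chop or
under chop-star, $\Df$ or $\Bf$ is plain.} Consequently all their lines are
admissible. By \textbf{PTL reasoning} we mean the use of \ax{MP}, \Gen{} and
instances of \ax{VPTL} obtained by substituting admissible formulas. This
respects the convention, since the only left operands it introduces are $\Skip$
and $\True$.

\begin{lemma}[Laws of Chop]
\label{lem:laws}
Let $B$, $B'$ and the state formula $w$ be plain, and let $C$ and $C'$ be
admissible. Then:
\begin{enumerate}
\item[\ax{C1}] If $\thmR B\imp B'$ and $\thmR C\imp C'$, then
  $\thmR B\chop C\imp B'\chop C'$.
\item[\ax{C2}] $\thmR \Box C'\wedge(B\chop C)\imp B\chop(C\wedge C')$.
\item[\ax{C3}] $\thmR (w\wedge B)\chop C\equiv w\wedge(B\chop C)$.
\item[\ax{C4}] $\thmR \Bf B\wedge\Bf B'\imp\Bf(B\wedge B')$.
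\end{enumerate}
\end{lemma}
The deductions are in Appendix~\ref{app:laws}. By \ax{C1}, either operand of a
chop can be exchanged for a deducibly equivalent one.

\section{Expansions and Finite Time}
\label{sec:exp}

Let $V$ be any finite set of variables disjoint from $R$. A
\textbf{$V$-formula} is one whose variables all belong to $V$, so it is plain.
For each truth assignment to $V$ we fix a conjunction of literals describing it
and call this a \textbf{letter}. (If $V$ is empty, the only letter is $\True$.)
Each state satisfies exactly one letter, and the disjunction of all letters is
a tautology.

\subsection{Expanding a Formula by One State}

Let $a$ be a letter, $D$ and $D'$ be $V$-formulas and $e\in\{\True,\False\}$.
The pair $(e,D')$ is an \textbf{$a$-expansion} of $D$ if
\begin{equation}
\label{eq:exp}
\thmR\; a\imp\bigl(D\;\equiv\;(e\wedge\Empty)\vee\Next D'\bigr).
\end{equation}

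\begin{lemma}[Expansion of Chop]
\label{lem:chop-exp}
If $(e,D')$ is an $a$-expansion of $D$ and $C$ is admissible, then
\[
\thmR\; a\imp\bigl(D\chop C\;\equiv\;(e\wedge C)\vee\Next(D'\chop C)\bigr).
\]
\end{lemma}
\begin{proof}
Let $E$ be $(e\wedge\Empty)\vee\Next D'$. Since
$\thmR a\wedge D\equiv a\wedge E$, laws \ax{C1} and \ax{C3} give
$\thmR a\wedge(D\chop C)\equiv a\wedge(E\chop C)$. By \ax{P3} and \ax{C1},
$E\chop C$ is deducibly equivalent to the disjunction of
$(e\wedge\Empty)\chop C$ and $(\Skip\chop D')\chop C$. The former is equivalent
to $e\wedge C$ by \ax{C3} and \ax{P5}, and the latter to $\Next(D'\chop C)$ by
\ax{P2}.
\end{proof}

The next lemma is a deductive version of Brzozowski's theorem on
derivatives~\cite{Brz64}.

\begin{lemma}[Finitely Many Expansions Suffice]
\label{lem:finite-exp}
Every $V$-formula $B$ belongs to a finite set $Q_B$ of $V$-formulas such that
each $D\in Q_B$ has, for each letter $a$, an $a$-expansion $(e,D')$ with
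$D'\in Q_B$.
\end{lemma}
\begin{proof}
If $(e,D')$ and $(f,E')$ are $a$-expansions of $D$ and $E$, then PTL reasoning
and Lemma~\ref{lem:chop-exp} give the following $a$-expansions, in which the
first components are to be evaluated:
\begin{equation}
\label{eq:rules}
\begin{array}{l@{\qquad}l}
\neg D\colon & (\neg e,\ \neg D')\\
D\vee E\colon & (e\vee f,\ D'\vee E')\\
D\chop E\colon & \bigl(e\wedge f,\ (e\wedge E')\vee(D'\chop E)\bigr).
\end{array}
\end{equation}
It is enough to find a finite set $\Gamma$ of $V$-formulas such that $B$ is a
boolean combination of $\Gamma$, and each member of $\Gamma$ has for each $a$ an
$a$-expansion whose second component is a boolean combination of $\Gamma$.
Indeed, the first two lines of~\eqref{eq:rules} extend the latter property to
all boolean combinations of $\Gamma$. These fall into finitely many classes
under propositional equivalence, and we let $Q_B$ be a set of representatives
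containing $B$.

We find $\Gamma$ by induction on $B$.
\begin{itemize}
\item For $\True$ or a variable, take $\{B\}$. An $a$-expansion is $(v,v)$,
  where $v$ is the truth value of $B$ under $a$.
\item For $\Skip$, take $\{\Skip,\Empty\}$. The expansions are
  $(\False,\Empty)$ and $(\True,\False)$.
\item For $\neg E$ take $Q_E$, and for $E\vee F$ take $Q_E\cup Q_F$.
\item For $E\chop F$, take $Q_F\cup\{D\chop F: D\in Q_E\}$ and use the third
  line of~\eqref{eq:rules}.
\item For $E\Star$, take $\{E\Star\}\cup\{D\chop E\Star: D\in Q_E\}$. If
  $(f,E')$ is an $a$-expansion of $E$ with $E'\in Q_E$, then $(\False,E')$ is
  one of $E\wedge\More$. By \ax{P9} and Lemma~\ref{lem:chop-exp},
  $(\True,E'\chop E\Star)$ is then one of $E\Star$. The third line
  of~\eqref{eq:rules} now covers each $D\chop E\Star$.\qedhere
\end{itemize}
\end{proof}

For each $B$ we fix such a set $Q_B$ and such expansions, and denote the
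$a$-expansion of $D\in Q_B$ by $(e(D,a),\,D\cdot a)$. The set $Q_B$ in question
will always be clear. Thus $Q_B$ is the state set of a deterministic automaton,
and $D\cdot u$ denotes the state reached from $D$ on the word $u$. For example,
if $B$ is $(\Skip\chop\Skip)\Star$, we could use the two states $B$ and
$\Next B$, which every letter exchanges.

Given an interval $\sigma$ and positions $i\le k$, let $u(i,k)$ be the word
formed by the letters of $\sigma_i,\ldots,\sigma_{k-1}$, and put
$B[i,k]=B\cdot u(i,k)$. In particular $B[i,i]=B$. Soundness
and~\eqref{eq:exp} give, for $i\le k\le j$,
\begin{equation}
\label{eq:run}
\sigma_{i:j}\models B
\quad\text{iff}\quad \sigma_{k:j}\models B[i,k]
\quad\text{iff}\quad e(B[i,j],a)=\True,
\end{equation}
where $a$ is the letter of $\sigma_j$.

\subsection{Completeness for Finite Time}

\begin{lemma}[Finite Time]
\label{lem:finite}
If a plain formula $B$ is true on all finite intervals, then
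$\thmR\Finite\imp B$.
\end{lemma}
\begin{proof}
Take $V$ to be the set of variables of $B$. Let $F$ be the conjunction of those
$D\in Q_B$ which are true on all finite intervals. For each such $D$ and each
letter $a$, soundness and~\eqref{eq:exp} show that $e(D,a)=\True$ and that
$D\cdot a$ is again true on all finite intervals, hence a conjunct of $F$. So
\eqref{eq:exp} yields $\thmR\Empty\vee\Next F\imp F$. The PTL formula
$\Box(\Empty\vee\Next p\imp p)\imp(\Finite\imp p)$ is valid, and therefore
$\thmR\Finite\imp F$. Finally, $B$ is a conjunct of $F$.
\end{proof}

We use this lemma only through the following consequence for arbitrary
intervals.

\begin{lemma}[Transfer from Finite Prefixes]
\label{lem:transfer}
Let $G$, $B$ and the state formula $w$ be plain. If $\Bf G\imp\neg(B\chop w)$ is
valid, then $\thmR\Bf G\imp\neg(B\chop w)$.
\end{lemma}
\begin{proof}
By the definition of $\Bf$, the formula $B\chop w\imp\Df\neg G$ is valid and it
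suffices to deduce it. Lemma~\ref{lem:finite} and \FGen{} give
$\thmR\Bf(B\chop w\imp\Df\neg G)$. Also $\thmR w\imp(w\wedge\Empty)\chop\True$
by \ax{P5} and \ax{C3}, so $\thmR w\imp w\chop\True$ by \ax{C1}. Hence we have
the chain of deducible implications
\begin{align*}
B\chop w &\;\imp\; (B\chop w)\chop\True && \text{by \ax{C1} and \ax{P2}}\\
 &\;\imp\; (\neg G\chop\True)\chop\True && \text{by \ax{P8}}\\
 &\;\imp\; \neg G\chop\True && \text{by \ax{P2} and \ax{C1}.}
\end{align*}
The last formula is $\Df\neg G$.
\end{proof}

\subsection{Formulas for Regular Languages}

Kleene's theorem~\cite{Kle56} says that a set of finite words is accepted by a
finite automaton, deterministic or not, iff it can be obtained from $\emptyset$,
$\{\epsilon\}$ and the one-letter sets $\{a\}$ by union, concatenation and star.
Given such a regular set $U$ of words of letters, take an expression for it and
replace these six constructs by $\False$, $\Empty$, $a\wedge\Skip$, disjunction,
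chop and chop-star, respectively. By induction on the expression, the resulting
$V$-formula $\reg U$ satisfies
\begin{equation}
\label{eq:kleene}
\sigma_{i:j}\models\reg U\quad\text{iff}\quad u(i,j)\in U .
\end{equation}

\section{Companions for Chop-Stars}
\label{sec:omega}

Call a formula \textbf{omega-free} if none of its right-subformulas is a
chop-star. Such a formula evaluates its chop-stars only on finite intervals.
The next lemma is purely semantic.

\begin{lemma}[Re-Expression of Chop-Omega]
\label{lem:omega}
For every $V$-formula $B$ there is an omega-free $V$-formula $K$ such that
$K\equiv B^\omega$ is valid.
\end{lemma}
\begin{proof}
Write $S$ for $B\Star$ and let $\sigma$ be an infinite interval. Positions $i$
and $j$ \emph{merge} if $S[i,k]=S[j,k]$ for some $k\ge i,j$. The equality then
holds for all larger $k$, so merging is an equivalence relation. It has finitely
many classes, because among any $|Q_S|+1$ positions two must merge. Call $j$
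\emph{good for} $i$ if $j\ge i$, $\sigma_{i:j}\models S$ and $j$ merges with
$i$. We claim:
\begin{quote}
$\sigma\models B^\omega$ iff there is a position $i$ such that
$\sigma_{0:i}\models S$ and infinitely many positions are good for $i$.
\end{quote}
Suppose $0=n_0<n_1<\cdots$ witness $B^\omega$. Infinitely many of these
positions lie in one class. If $i$ is the first of them, then
$\sigma_{0:i}\models S$ and all of them are good for $i$.

Conversely, given $i$, choose good positions $j_1<j_2<\cdots$ so far apart that
$S[i,j_{m+1}]=S[j_m,j_{m+1}]$ for every $m$. This is possible because $j_m$
merges with $i$. Since $\sigma_{i:j_{m+1}}\models S$, it follows
from~\eqref{eq:run} that $\sigma_{j_m:j_{m+1}}\models S$. So the positions
$0,i,j_1,j_2,\ldots$ cut $\sigma$ into finite pieces satisfying $B\Star$, and
$\sigma\models B^\omega$. This proves the claim.

It remains to write the condition as a formula. For $D,E\in Q_S$ put
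\begin{gather*}
P_{D,E}=\reg{\{u: D\cdot u=E\}},\qquad
M_E=\reg{\{u: E\cdot u=S\cdot u\}},\\
N_D=\bigvee_{E\in Q_S}(D\wedge P_{D,E})\chop\Df M_E .
\end{gather*}
The two sets of words are accepted by automata with state sets $Q_S$ and
$Q_S\times Q_S$. Suppose $D=S[i,k]$ and $j\ge k$. By~\eqref{eq:run}
and~\eqref{eq:kleene}, $\sigma_{k:j}\models D\wedge P_{D,E}$ iff
$\sigma_{i:j}\models S$ and $E=S[i,j]$. For this $E$, we have
$\sigma_{j\uparrow}\models\Df M_E$ iff $j$ merges with $i$. Hence
$\sigma_{k\uparrow}\models N_D$ iff some $j\ge k$ is good for $i$. The claim
requires this for every $k\ge i$, so we can take
\[
K\;=\;\Inf\;\wedge\;
  S\chop\Bigl(\,\bigwedge_{D\in Q_S}\neg\bigl(P_{S,D}\chop\neg N_D\bigr)\Bigr).
\]
Each of $S$, $D$, $P_{D,E}$ and $M_E$ has been placed on the left of a chop, so
$K$ is omega-free.
\end{proof}

We shall not need to deduce $K\equiv B^\omega$. The following is enough.

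\begin{lemma}[Companions]
\label{lem:companion}
For every $V$-formula $B$ there is an omega-free $V$-formula $H_B$ such that
$B\Star\imp H_B$ is valid and $\thmR H_B\imp B\Star$.
\end{lemma}
\begin{proof}
With $K$ from Lemma~\ref{lem:omega}, let
\[
H_B\;=\;(B\Star\chop\Empty)\;\vee\;
  \Bigl(K\wedge\Box\bigl(K\imp(B\wedge\More)\chop K\bigr)\Bigr).
\]
A finite interval satisfying $B\Star$ satisfies the first disjunct. An infinite
one satisfies the second, because $K\equiv B^\omega$ and
$B^\omega\imp(B\wedge\More)\chop B^\omega$ are valid. In the other direction,
the first disjunct deducibly implies $\Finite$ by \ax{C1}, and hence $B\Star$ by
\ax{P6}. The second is the antecedent of an instance of \ax{P10}, so it
deducibly implies $B^\omega$ and hence $B\Star$.
\end{proof}

\section{Nodes, Paths and Witnesses for Chop}
\label{sec:graph}

Let $\Phi$ be a finite set of admissible formulas which includes the variables
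in $V$. A \textbf{node} is a consistent conjunction obtained by choosing, for
each $C\in\Phi$, either $C$ or $\neg C$ as a conjunct. We use $\alpha$, $\beta$
and $\gamma$ for nodes, and write $C\in\alpha$ if $\thmR\alpha\imp C$. A node is
consistent and decides every formula in $\Phi$, so membership in it respects all
deducible boolean relations between these formulas. Each node $\alpha$ implies
exactly one letter, which we denote by $a_\alpha$.

There is an \textbf{edge} $\alpha\to\beta$ if $\alpha\wedge\Next\beta$ is
consistent. The inconsistent conjunctions are refutable, so the disjunction of
all nodes is deducible. PTL reasoning therefore gives, for every node $\beta$,
\begin{equation}
\label{eq:succ}
\thmR\;\beta\wedge\More\imp\bigvee_{\gamma\,:\,\beta\to\gamma}\Next\gamma .
\end{equation}
A \textbf{path} is a nonempty finite or infinite sequence
$\alpha_0\to\alpha_1\to\cdots$. We also regard it as an interval, in whose
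$i$th state a variable $p$ is true iff $p\in\Phi$ and $p\in\alpha_i$.

The next lemma is the main step, and the only place where \Aux{} is used.

\begin{lemma}[Witness Paths]
\label{lem:witness}
Let $\alpha$ be a node, $B$ a $V$-formula and $C$ an admissible formula. If
$\alpha\wedge(B\chop C)$ is consistent, then some finite path which satisfies
$B$ leads from $\alpha$ to a node $\beta$ such that $\beta\wedge C$ is
consistent.
\end{lemma}
\begin{proof}
We assume that there is no such path and deduce $\neg(\alpha\wedge(B\chop C))$.

For each node $\beta$, let $U_\beta$ be the set of words
$a_{\alpha_0}\ldots a_{\alpha_{n-1}}$ such that
$\alpha=\alpha_0\to\cdots\to\alpha_n=\beta$ is a path, where $n\ge0$. This set
is regular, since the graph is a finite automaton accepting it. Take distinct
variables $p_\beta$ which are outside $R$ and do not occur in $\Phi$ or $C$, and
put
\[
G_\beta=\bigl((\Fin p_\beta)\equiv\reg{U_\beta}\bigr),\qquad
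G=\bigwedge_\beta G_\beta,\qquad
w=\bigvee_{\beta\,:\,\beta\wedge C\text{ consistent}}(p_\beta\wedge a_\beta).
\]
These formulas are plain. In an interval satisfying $\Bf G$, the variable
$p_\beta$ is true at position $n$ iff $u(0,n)\in U_\beta$. The following
implications are therefore valid:
\begin{align}
\Bf G&\imp p_\alpha, \label{eq:w1}\\
\Bf G&\imp\neg\Diamond(p_\beta\wedge a_\beta\wedge\Next\neg p_\gamma)
  \qquad\text{for each edge }\beta\to\gamma, \label{eq:w2}\\
\Bf G&\imp\neg(B\chop w). \label{eq:w3}
\end{align}
The first holds because $\epsilon\in U_\alpha$, and the second because
$U_\beta\,a_\beta\subseteq U_\gamma$. For the third, suppose that
$\sigma\models\Bf G$, that $\sigma_{0:n}\models B$ and that a disjunct
$p_\beta\wedge a_\beta$ of $w$ is true at $n$. Then some path from $\alpha$ to
$\beta$ has the same sequence of letters as $\sigma_{0:n}$. This path satisfies
$B$, contrary to our assumption.

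All three implications are deducible by Lemma~\ref{lem:transfer}. The third
already has the required form. The first two can be brought into it, since
\ax{P5}, \ax{C1}, \ax{C3} and \ax{P2} give
\begin{gather*}
\thmR\;\neg p_\alpha\;\equiv\;\Empty\chop\neg p_\alpha,\\
\thmR\;\Diamond(p_\beta\wedge a_\beta\wedge\Next\neg p_\gamma)\;\equiv\;
 \bigl(\True\chop(p_\beta\wedge a_\beta\wedge\Skip)\bigr)\chop\neg p_\gamma .
\end{gather*}

Now consider the admissible formula $I=\bigvee_\beta(\beta\wedge p_\beta)$. It
says that the current node can be reached from $\alpha$ along the letters seen
so far. From~\eqref{eq:w1}, \eqref{eq:w2}, \eqref{eq:succ} and
$\thmR\beta\imp a_\beta$, PTL reasoning yields
\[
\thmR\;\Bf G\wedge\alpha\;\imp\;I\wedge\Box(I\wedge\More\imp\Next I),
\]
and hence $\thmR\Bf G\wedge\alpha\imp\Box I$ by induction over time, which is an
instance of \ax{VPTL}. The definition of $w$ gives $\thmR C\wedge I\imp w$. So
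by \ax{C2} and \ax{C1},
\[
\thmR\;\Bf G\wedge\alpha\wedge(B\chop C)\;\imp\;B\chop w .
\]
Combining this with~\eqref{eq:w3} and \ax{C4}, we obtain
\[
\thmR\;\Bf G_{\beta_1}\imp\Bigl(\cdots\imp\bigl(\Bf G_{\beta_m}\imp
  \neg(\alpha\wedge(B\chop C))\bigr)\cdots\Bigr),
\]
where $\beta_1,\ldots,\beta_m$ are all the nodes. Here each $p_\beta$ occurs
only in its own $\Fin p_\beta$. Therefore $m$ applications of \Aux{} remove the
antecedents and leave $\thmR\neg(\alpha\wedge(B\chop C))$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:main}

\begin{lemma}[Model Existence]
\label{lem:model}
Every consistent admissible formula $A$ is satisfiable.
\end{lemma}
\begin{proof}
Let $V$ be the set of variables of $A$ outside $R$. Let $\Psi$ consist of the
right-subformulas of the following formulas:
\begin{itemize}
\item $A$, $\Next\Empty$ and the variables in $V$;
\item $H_B$ and $(B\wedge\More)\chop B\Star$, for each right-subformula $B\Star$
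  of $A$.
\end{itemize}
Since $A$ is admissible, $B$ is a $V$-formula whenever $B\Star$ or $B\chop C$
belongs to $\Psi$. Since companions are omega-free, the only chop-stars
belonging to $\Psi$ are right-subformulas of $A$. We use the graph of
Section~\ref{sec:graph} for the finite set
\[
\Phi\;=\;\Psi\cup\{D\chop C: B\chop C\in\Psi,\ D\in Q_B\}.
\]

\smallskip\noindent\textbf{Chops along a path.}
Let $B\chop C\in\Psi$ and $D\in Q_B$. For an edge $\alpha\to\beta$, the
consistent formula $\alpha\wedge\Next\beta$ decides each $F\in\Phi$ as $\alpha$
does, and decides $\Next F$ as $\beta$ decides $F$. So
Lemma~\ref{lem:chop-exp} gives
\begin{equation}
\label{eq:edge}
D\chop C\in\alpha\quad\text{iff}\quad
\bigl(e(D,a_\alpha)=\True\text{ and }C\in\alpha\bigr)
\ \text{ or }\ (D\cdot a_\alpha)\chop C\in\beta .
\end{equation}
Say that a path $\sigma=\alpha_0\alpha_1\ldots$ \emph{fulfils} $B\chop C$
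\emph{at} $i$ if it has a position $j\ge i$ with $\sigma_{i:j}\models B$ and
$C\in\alpha_j$. We need two facts.

\emph{(a) If a path fulfils $B\chop C$ at $i$, then $B\chop C\in\alpha_i$.}
Take $j$ as in the definition. By~\eqref{eq:run} and Lemma~\ref{lem:chop-exp} we
have $B[i,j]\chop C\in\alpha_j$. Going backwards with~\eqref{eq:edge} gives
$B[i,k]\chop C\in\alpha_k$ for $k=j-1,\ldots,i$.

\emph{(b) A finite path $\alpha_0\ldots\alpha_n$ with $B\chop C\in\alpha_i$
extends to a finite path which fulfils $B\chop C$ at $i$.}
Suppose it does not already do so. Then by~\eqref{eq:run} the first alternative
in~\eqref{eq:edge} fails for $D=B[i,k]$ and $\alpha=\alpha_k$ whenever
$i\le k<n$. Going forwards therefore gives $B[i,n]\chop C\in\alpha_n$.
Lemma~\ref{lem:witness} provides a path satisfying $B[i,n]$ from $\alpha_n$ to a
node $\beta$ consistent with $C$. As $C\in\Phi$, we have $C\in\beta$. Append
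this path and apply~\eqref{eq:run}.

\smallskip\noindent\textbf{Construction of the model.}
Since $A$ is consistent, some node $\alpha_0$ contains it. Start with the
one-node path $\alpha_0$. At stage $i=0,1,\ldots$, stop if the current path has
no position $i$. Otherwise use (b) finitely often to fulfil at $i$ every chop
of $\Psi$ which belongs to $\alpha_i$. Extending a path preserves fulfilment.
So, in view of (a), the resulting finite or infinite path $\sigma$ has the
following property for every position $i$ and every $B\chop C\in\Psi$:
\begin{equation}
\label{eq:fulfil}
B\chop C\in\alpha_i\quad\text{iff}\quad
\sigma_{i:j}\models B\text{ and }C\in\alpha_j\text{ for some }j\ge i .
\end{equation}

\smallskip\noindent\textbf{Verification.}
Call $C\in\Psi$ \emph{correct} if, at every position $i$, we have $C\in\alpha_i$
iff $\sigma_{i\uparrow}\models C$. Variables and $\True$ are correct.
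Correctness is preserved by negation and disjunction, and by~\eqref{eq:fulfil}
it passes from $C$ to $B\chop C$. In particular $\Empty$ and $\Next\Empty$ are
correct, being $\neg(\Skip\chop\True)$ and $\Skip\chop\Empty$. If $\Skip\in\Psi$,
it is correct as well, since $\Skip\equiv\Next\Empty$ is an instance of
\ax{VPTL}. By induction, all omega-free members of $\Psi$ are correct.

Now let $B\Star\in\Psi$. If $\sigma_{i\uparrow}\models B\Star$, then
$\sigma_{i\uparrow}\models H_B$. As $H_B$ is correct, it belongs to $\alpha_i$,
and $\thmR H_B\imp B\Star$ gives $B\Star\in\alpha_i$. Conversely, suppose
$B\Star\in\alpha_i$. By \ax{P9}, either $\Empty$ or $(B\wedge\More)\chop B\Star$
belongs to $\alpha_i$. In the first case $i$ is the last position. In the
second, \eqref{eq:fulfil} gives $j>i$ with $\sigma_{i:j}\models B$ and
$B\Star\in\alpha_j$, and we repeat the argument at $j$. The positions obtained
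either end at the last position of $\sigma$ or go on forever. Either way they
witness $\sigma_{i\uparrow}\models B\Star$.

So the chop-stars in $\Psi$ are correct, and by induction so is every member of
$\Psi$. Since $A\in\alpha_0$, we conclude that $\sigma\models A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be valid and let $R$ be the set of its right-variables. Then $\neg A$ is
admissible and unsatisfiable. Lemma~\ref{lem:model} gives $\thmR\neg\neg A$ and
hence $\thmR A$, which says exactly that $A$ is a right-theorem.
\end{proof}

\section{Some Observations about the Proof}
\label{sec:obs}

\subsection{Where the Savings Come From}

Table~\ref{tab:compare} compares the two proofs. The largest difference
concerns chop. A translation into temporal logic must make one family of
auxiliary variables describe the left operand of a chop for all starting points
at once. This is why~\cite{Mos12} runs $n+1$ copies of an $n$-state automaton
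and describes their merging by chain formulas. Lemma~\ref{lem:witness} concerns
just one starting point, and its conclusion is a fact about the graph which does
not mention the auxiliary variables. That fact can then be used as often as
required, with no further deductions.

A second saving comes from putting the whole antecedent of \ax{P10} into $\Phi$.
In~\cite{Mos12}, completeness is first proved for omega-free formulas and then
used, with a substitution lemma, to deduce $K\equiv B^\omega$. Here a single
model construction covers the full logic.

On the other hand, we use a finite closure of the given formula,
which~\cite{Mos12} deliberately avoids. We make no claim that the resulting
formal deductions are shorter.

\begin{table}[t]
\centering
\small
\begin{tabular}{l>{\raggedright\arraybackslash}p{5.7cm}%
>{\raggedright\arraybackslash}p{4.9cm}}
Task & In~\cite{Mos12} & Here\\\hline
Finite time & Cited from~\cite{Mos04}
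  & Proved (Lemmas~\ref{lem:chop-exp}--\ref{lem:finite})\\
Infinite iteration & Thomas' theorem, cited from~\cite{Tho79}
  & One explicit formula, proved correct (Lemma~\ref{lem:omega})\\
Chop & Compound semi-automata, chain formulas and a logic with \emph{until}
  & Paths in one finite graph (Lemmas~\ref{lem:witness} and~\ref{lem:model})\\
Right-variables & Tracked through lemmas on substitution and replacement
  & Left operands are kept plain\\
Basic deductions & About seventy theorems and derived rules
  & Four laws (Lemma~\ref{lem:laws})
\end{tabular}
\caption{The ingredients of the two proofs}
\label{tab:compare}
\end{table}

\subsection{A Redundant Axiom}

None of our deductions, including those in the appendix, uses \ax{P4}.
Theorem~\ref{thm:main} therefore remains true when this axiom is deleted. In
particular, every instance of \ax{P4} is deducible from the rest of the system.

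\section{Existing Completeness Proofs and Techniques}
\label{sec:existing}

\subsection{Interval Logics}

The closest work is~\cite{Mos12}, to which the axiom system, the notion of
right-theorem and Theorem~\ref{thm:main} are due. We also take three techniques
from it. These are recording the runs of an automaton in variables introduced by
\Aux{} and Kleene's theorem, moving finite-time facts to infinite time with
\FGen, and using an omega-free equivalent of $B^\omega$ as the invariant in
\ax{P10}. The laws in Lemma~\ref{lem:laws} appear in its appendix, up to minor
variations.

Rosner and Pnueli~\cite{RP86} axiomatise chop without chop-star, and
Paech~\cite{Pae89} treats chop with finite iteration, using Fischer--Ladner
closures. Both systems have more elaborate inference rules than those in
Table~\ref{tab:axioms}. Completeness for finite time is proved by
Moszkowski~\cite{Mos04} and by Bowman and Thompson~\cite{BT03}. The latter use a
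normal form of the same kind as our expansions. Duan, Zhang and
Koutny~\cite{DZK13} give a larger proof system for a related logic with
projection and infinite time.

\subsection{Other Logics and Automata}

The graph of consistent conjunctions comes from Kozen and Parikh's completeness
proof for Propositional Dynamic Logic~\cite{KP81}, and fulfilling eventualities
one after another is standard in temporal logic~\cite{GPSS80}. Henriksen and
Thiagarajan~\cite{HT99} adapt the Kozen--Parikh method to Dynamic Linear Time
Temporal Logic, and their proof is the nearest to ours in outline. In those
dynamic logics, programs have no complementation and iteration has its own
induction axiom. Lemma~\ref{lem:witness} supplies the corresponding path
property for PITL, where neither is the case. We regard its proof, together with
the use of companions in the closure, as the contribution of this paper.

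Lemma~\ref{lem:omega} is not new as a statement about languages. It is the
essential case of Thomas' theorem~\cite{Tho79}, for which Choueka and
Peleg~\cite{CP83} give another proof. The claim inside our proof is the merging
argument of McNaughton~\cite{McN66} and Choueka~\cite{Cho74}. We merely write it
as a formula, with no need to build an omega automaton from it.

Completeness proofs for quantified propositional temporal
logic~\cite{KP02,FR03} carry out constructions on omega automata inside the
deductive system. Das and De~\cite{DD25} axiomatise omega-regular languages
given by fixpoint expressions, by reduction to completeness for the linear-time
$\mu$-calculus~\cite{Kai95}. These results concern other languages and axioms,
and we do not use them.

\section{Future Work}
\label{sec:future}

The rule \Aux{} enters only in Lemma~\ref{lem:witness}. We have not determined
whether it can be dropped if one asks just for ordinary completeness. Also, the
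proof examines the syntax of a left operand only in
Lemma~\ref{lem:finite-exp}. It would be interesting to see whether the argument
extends to further operators with finitely many expansions, such as temporal
projection.

\section*{Conclusions}

We have proved right-completeness of Moszkowski's axiom system for PITL with
finite and infinite time, assuming only Kleene's theorem. The rule for auxiliary
variables, applied to a graph of consistent formulas, provides a witness path
for every chop. Together with one-state expansions and a pigeonhole argument,
this allows the classical construction of a model to go through for the whole
logic.

\appendix

\section{The Laws of Chop and Their Proofs}
\label{app:laws}

We prove Lemma~\ref{lem:laws}. Recall that $B$, $B'$ and $w$ are plain and that
$C$ and $C'$ are admissible, so every line below is admissible. The label
\ax{Prop} indicates propositional reasoning with \ax{VPTL} and \ax{MP}.

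\medskip\noindent\ax{C1}\quad
From $B\imp B'$ and $C\imp C'$, infer $B\chop C\imp B'\chop C'$.

\smallskip
\begin{tabular}{r@{\quad}p{8.2cm}l}
1 & $\Finite\imp(B\imp B')$ & assumption, \ax{Prop}\\
2 & $\Bf(B\imp B')$ & 1, \FGen\\
3 & $\Box(C\imp C')$ & assumption, \Gen\\
4 & $B\chop C\imp B'\chop C'$ & 2, 3, \ax{P8}, \ax{Prop}
\end{tabular}

\medskip\noindent\ax{C2}\quad
$\Box C'\wedge(B\chop C)\imp B\chop(C\wedge C')$.

\smallskip
\begin{tabular}{r@{\quad}p{8.2cm}l}
1 & $\Bf(B\imp B)$ & \ax{Prop}, \FGen\\
2 & $\Box C'\imp\Box(C\imp C\wedge C')$ & \ax{VPTL}\\
3 & $\Box C'\wedge(B\chop C)\imp B\chop(C\wedge C')$ & 1, 2, \ax{P8}, \ax{Prop}
\end{tabular}

\medskip\noindent\ax{C3}\quad
$(w\wedge B)\chop C\equiv w\wedge(B\chop C)$.

\smallskip
\begin{tabular}{r@{\quad}p{8.2cm}l}
1 & $(w\wedge B)\chop C\imp B\chop C$ & \ax{C1}\\
2 & $(w\wedge B)\chop C\imp\Df\neg\neg w$ & \ax{C1}\\
3 & $\neg w\imp\neg\Df\neg\neg w$ & \ax{P7}\\
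4 & $\Df\neg(B\imp w\wedge B)\imp\Df\neg w$ & \ax{C1}\\
5 & $w\imp\Bf(B\imp w\wedge B)$ & 4, \ax{P7}, \ax{Prop}\\
6 & $\Box(C\imp C)$ & \ax{VPTL}\\
7 & $w\wedge(B\chop C)\imp(w\wedge B)\chop C$ & 5, 6, \ax{P8}, \ax{Prop}\\
8 & $(w\wedge B)\chop C\equiv w\wedge(B\chop C)$ & 1--3, 7, \ax{Prop}
\end{tabular}

\medskip\noindent\ax{C4}\quad
$\Bf B\wedge\Bf B'\imp\Bf(B\wedge B')$.

\smallskip
\begin{tabular}{r@{\quad}p{8.2cm}l}
1 & $\Df\neg(B\wedge B')\imp\Df(\neg B\vee\neg B')$ & \ax{C1}\\
2 & $\Df(\neg B\vee\neg B')\imp\Df\neg B\vee\Df\neg B'$ & \ax{P3}\\
3 & $\Bf B\wedge\Bf B'\imp\Bf(B\wedge B')$ & 1, 2, \ax{Prop}
\end{tabular}

\end{document}
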